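\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question*}{Question}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}
\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\bZ{\mathbb{Z}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\newcommand{\Tev}{\mathsf{Tev}}

\title[A direct computation of generalized Tevelev degrees]
{A direct computation of the generalized Tevelev degrees of $\bP^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

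\begin{document}

\begin{abstract}
The generalized Tevelev degrees of $\bP^1$ count maps from a general pointed
curve to the projective line with prescribed values and ramification indices at
the marked points. Cela and Lian found a closed formula and a Schubert calculus
formula for them by two different degenerations, and Dawson has given a tropical
proof of the first. We prove both formulas by one computation on a fixed smooth
curve. The maps being counted are exactly the zeros of a section of a vector
bundle on a tower of Grassmann bundles over the Picard variety, and the top Chern
class of this bundle is evaluated by a sum of two residues.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field is $\bC$. Projective bundles parametrize lines, and Chern
classes are taken in rational cohomology.

\subsection{Tevelev degrees of $\bP^1$}
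The subject begins with an interpolation problem.

\begin{question*}
Fix a general curve $C$ of genus $g$, general points $p_1,\ldots,p_n\in C$, and
general points $q_1,\ldots,q_n\in\bP^1$, where $n=2d+1-g\ge3$. What is the number
of maps $C\to\bP^1$ of degree $d$ taking each $p_i$ to $q_i$?
\end{question*}

For $n=3$, this is Castelnuovo's count of pencils of minimal degree. For $d=g+1$,
Tevelev \cite{Tev} found the answer $2^g$. The question was settled for all $d$
by Cela--Pandharipande--Schmitt \cite{CPS}, using the boundary of the Hurwitz
space, and by Farkas--Lian \cite{FL}, using limit linear series. Both papers also
allow one group of marked points to have a common image.

\subsection{Generalized Tevelev degrees}\label{sec:def}
Cela and Lian \cite{CL} allow any number of such groups, as well as ramification
at the marked points. Fix integers $g\ge0$, $\ell\in\bZ$, $k\ge3$, and non-empty
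vectors of positive integers $\mu_h=(e_{h,1},\ldots,e_{h,r_h})$ for
$h=1,\ldots,k$. Put
\[
d=g+1+\ell,\qquad m_h=|\mu_h|=\sum_{j}e_{h,j},\qquad
N=\sum_h m_h,\qquad n=\sum_h r_h .
\]
As in \cite{CL}, we assume that $m_h\le d$ for all $h$, and that
\begin{equation}\label{eq:N}
N=g+3+2\ell=2d+1-g .
\end{equation}
We also put
\begin{equation}\label{eq:b}
b=2g+2d-2-N+n=3g-3+n .
\end{equation}

Let $\cH$ be the Hurwitz stack of degree $d$ covers
$f:(C,(p_{h,j}))\to(\bP^1,(q_h))$, with $C$ smooth and connected of genus $g$,
such that:
\begin{itemize}
\item[(H1)] $f(p_{h,j})=q_h$, and $f$ has ramification index $e_{h,j}$ at
$p_{h,j}$;
\item[(H2)] away from the markings, $f$ has exactly $b$ ramification points, all
simple, whose images are distinct from each other and from the $q_h$.
\end{itemize}
A labeling of the $b$ branch points in (H2) is part of the data. The stack $\cH$
is \'etale over $M_{0,k+b}$, hence smooth of dimension $k+b-3$. By \eqref{eq:b},
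this is also the dimension of the target of the forgetful map
\[
\tau:\cH\to\cM_{g,n}\times M_{0,k}.
\]

\begin{definition}[{\cite[\S1.3]{CL}}]
The \textbf{generalized Tevelev degree} is
$\Tev_{g,\ell,\mu_1,\ldots,\mu_k}=\deg(\tau)/b!$.
\end{definition}

In \cite{CL}, the degree is taken on the compactification of $\cH$ by admissible
covers \cite{HM}. It is the same, because $\cH$ is dense there. By generic
smoothness, a general fiber of $\tau$ is finite and reduced. Thus
$\Tev_{g,\ell,\mu_1,\ldots,\mu_k}$ is the number of maps $f$ of degree $d$
satisfying (H1) and (H2), for a fixed general choice of $(C,(p_{h,j}))$ and
$(q_h)$.

\subsection{Results and overview}
We give a new proof of the two main theorems of \cite{CL}. Write
\[
S(a)=\sum_{i=0}^{a}\binom gi\qquad(a\in\bZ).
\]
Here and below, empty sums are zero, and $\binom gi=0$ unless $0\le i\le g$.

\begin{theorem}[{\cite[Theorem 9]{CL}}]\label{thm:closed}
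Under the assumptions of \S\ref{sec:def},
\begin{equation}\label{eq:short}
\Tev_{g,\ell,\mu_1,\ldots,\mu_k}
=2^g+(k-2)\,S(-\ell-2)-\sum_{h=1}^k S(m_h-\ell-2).
\end{equation}
Equivalently, in the form given in \cite{CL},
\begin{equation}\label{eq:long}
\begin{aligned}
\Tev_{g,\ell,\mu_1,\ldots,\mu_k}={}&2^g-2\sum_{i=0}^{-\ell-2}\binom gi
+(N-\ell-k-2)\binom g{-\ell-1}\\
&+\Big(\ell-k+\sum_{h=1}^k\delta_{m_h,1}\Big)\binom g{-\ell}
-\sum_{h=1}^k\sum_{i=-\ell+1}^{m_h-\ell-2}\binom gi .
\end{aligned}
\end{equation}
\end{theorem}

\begin{theorem}[{\cite[Theorem 10]{CL}}]\label{thm:schubert}
Under the same assumptions, $\Tev_{g,\ell,\mu_1,\ldots,\mu_k}$ equals
\[
\sum_{I\sqcup J=\{1,\ldots,k\}}(-1)^{\#J}\int_{\Gr(2,d+1-\#J)}
\sigma_1^g\,\prod_{h\in I}\sigma_{m_h-1}\prod_{h\in J}\sigma_{m_h-2}
\sum_{i+j=k-3-\#J}\sigma_i\sigma_j .
\]
Here the $\sigma_i$ are the special Schubert classes, $\sigma_i=0$ for $i<0$, and
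an integral over an empty Grassmannian is zero.
\end{theorem}

The earlier proofs all degenerate $C$. In \cite{CL}, Theorem \ref{thm:closed} is
obtained from two analyses of the boundary of $\cH$. One reduces to unramified
markings. The other, an excess intersection computation modeled on \cite{CPS},
gives a recursion in $g$, which is then solved by induction. Theorem
\ref{thm:schubert} is proved there separately, by limit linear series, a
smoothing argument, and inclusion-exclusion over base points. Dawson \cite{Daw},
extending her work with Cavalieri \cite{CD}, proves a formula equivalent to
\eqref{eq:long} through a correspondence theorem and an enumeration of tropical
covers.

We keep $C$ smooth and treat all $g,\ell,\mu_h$ at once. A map to $\bP^1$ is a
pencil $V\subset H^0(C,L)$ together with an isomorphism
$\phi:H^0(\bP^1,\cO(1))\to V$, and one compactifies by allowing base points and
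letting $\phi$ drop rank. The incidence condition at $q_h$ says that $\phi(u_h)$
vanishes on $\sum_je_{h,j}p_{h,j}$, where $u_h$ is a linear form vanishing at
$q_h$. It becomes vacuous when $\phi(u_h)=0$, and this creates excess
intersection. We therefore add a line $\Lambda_h\subset V$ to the data, and ask
that $\Lambda_h$ contain $\phi(u_h)$ and vanish on $\sum_je_{h,j}p_{h,j}$. If
$\phi$ has rank one, then at most two of the $\Lambda_h$ are distinct. A count of
branch points, carried out in \S\ref{sec:branch}, excludes this, and it excludes
base points as well. In \S\ref{sec:chern}, we conclude that the Tevelev degree is
a top Chern class, and in \S\ref{sec:formulas} we evaluate it.

Several ingredients come from earlier work. The $\bP^3$-bundle of maps $\phi$,
and parameter counts on Hurwitz spaces, are used on a degenerate curve in
\cite[\S6]{CL}. The existence of a suitable non-zero section of $V$ is also
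imposed there, as condition (2$'$). What we add is to make its span part of the
parameter space and to tie it to $\phi$. Excess loci are removed by a different
enlargement, to complete collineations, in \cite{Lian,CLq}. For fixed $V$, the
conditions $\phi(u_h)\in\Lambda_h$ define the blow-up of $\bP^3$ along $k$
disjoint lines, which Aluffi--Faber \cite{AF} used to study
$\mathrm{PGL}_2$-orbit closures. Equivariant classes of such orbit closures are
computed in \cite{LPST}. Integration over the Picard variety is the classical
method of Brill--Noether theory \cite[Chapter VII]{ACGH}, and was applied to maps
of large degree in \cite{BDW}. The proof itself quotes only the Riemann existence
theorem, basic properties of Chern classes \cite{Ful}, and the classical formulas
\eqref{eq:theta} below.

\section{Counting branch points}\label{sec:branch}

From now on, fix a general point $((C,(p_{h,j})),(q_h))$ of
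$\cM_{g,n}\times M_{0,k}$, and write
\[
D_h=\sum_j e_{h,j}\,p_{h,j},\qquad Q=\{q_1,\ldots,q_k\}.
\]
For a non-constant map $f:C\to\bP^1$, let $\Sigma(f)\subset\bP^1$ be the set
consisting of the branch points of $f$ and the images of the $n$ markings.

\begin{lemma}\label{lem:lower}
Every non-constant $f:C\to\bP^1$ of degree at most $d$ satisfies
\[
\#(\Sigma(f)\setminus Q)\ge b\qquad\text{and}\qquad\#\Sigma(f)\ge b+3 .
\]
\end{lemma}

\begin{proof}
Let $c=\#(\Sigma(f)\setminus Q)$. By the Riemann existence theorem, the $k+c$
points of $Q\cup\Sigma(f)$ determine $f$ and its pointed source up to finitely
many choices. The covers with a given value of $c$ are thus parametrized by
finitely many Hurwitz spaces of dimension $k+c-3$. Those with $c<b$ do not
dominate $\cM_{g,n}\times M_{0,k}$, which gives the first inequality.

Next, the Riemann--Hurwitz formula gives
\[
3\le n\le\#f^{-1}(\Sigma(f))=2-2g+\deg(f)\,(\#\Sigma(f)-2),
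\]
so $\#\Sigma(f)\ge3$. Choose an automorphism $\gamma$ of $\bP^1$ moving three
points of $\Sigma(f)$ into $Q$. The first inequality for $\gamma\circ f$ gives
the second for $f$.
\end{proof}

\begin{lemma}\label{lem:key}
Let $f:C\to\bP^1$ be non-constant, and let $B$ be an effective divisor with
$\deg f+\deg B=d$. Let $a_1,\ldots,a_k\in\bP^1$ be points, not necessarily
distinct, such that $f^*a_h+B\ge D_h$ for all $h$.
\begin{itemize}
\item[(a)] At least three of the $a_h$ are distinct.
\item[(b)] If $a_h=q_h$ for all $h$, then $B=0$ and $f$ satisfies
\textup{(H1)} and \textup{(H2)}.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A=\{a_1,\ldots,a_k\}$, let $R$ be the ramification divisor of $f$, and let
$M=\sum p_{h,j}$, so that $\Sigma(f)=f(\Supp(R+M))$. By Riemann--Hurwitz and
\eqref{eq:b}, the divisor
\[
E=R+M+B-\sum_hD_h
\]
has degree $b-\deg B$.

We claim that $E$ is effective and contains every point of $R+M$ not lying over
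$A$. This is clear away from the markings. At $p=p_{h,j}$, the multiplicity of
$R+M$ is the ramification index of $f$. If $f(p)=a_h$, this is also the
multiplicity of $f^*a_h$, so the hypothesis gives $\operatorname{ord}_pE\ge0$. If
$f(p)\ne a_h$, the hypothesis gives $\operatorname{ord}_pB\ge e_{h,j}$, so
$\operatorname{ord}_pE\ge1$. The claim follows, and hence
\begin{equation}\label{eq:upper}
\#(\Sigma(f)\setminus A)\le\#(f(\Supp E)\setminus A)\le\deg E=b-\deg B .
\end{equation}
Since $\#\Sigma(f)\ge b+3$, we obtain (a).

In the situation of (b), the left side of \eqref{eq:upper} is at least $b$ by
Lemma \ref{lem:lower}. Therefore $B=0$, and $E$ is a sum of $b$ points with
distinct images outside $Q$. Now $f^*q_h\ge D_h$, so $f(p_{h,j})=q_h$ and $E$
contains no marking. The equality $R=E+\sum(e_{h,j}-1)p_{h,j}$ then gives (H1)
and (H2).
\end{proof}

\section{Reduction to a Chern class}\label{sec:chern}

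\subsection{Setup}
Let $\cL$ be a Poincar\'e line bundle on $C\times\Pic^d(C)$, normalized to be
trivial over one point of $C$, and let $\nu$ be the projection to $\Pic^d(C)$.
Fix an effective divisor $Z$ on $C$ of degree $z\ge2g$, disjoint from the
markings. Then $\cW=\nu_*\cL(Z)$ is a vector bundle of rank $w=d+z+1-g\ge2$, with
fibers $H^0(C,L(Z))$. Let $\theta$ be the class of the theta divisor, and write
$s=1/c$ for the total Segre class. By \cite[VII.4 and I.5]{ACGH},
\begin{equation}\label{eq:theta}
s(\cW)=e^{\theta},\qquad\int_{\Pic^d(C)}\theta^g=g!.
\end{equation}
For an effective divisor $D$ on $C$, let
$\cL_D=\nu_*(\cL(Z)|_{D\times\Pic^d(C)})$. This is a vector bundle of rank
$\deg D$, with a restriction map $\cW\to\cL_D$. It has a filtration whose
quotients are of the form $\cL|_{\{p\}\times\Pic^d(C)}$. These line bundles are
algebraically trivial, so $c(\cL_D)=1$.

Let $G=\Gr(2,\cW)$ be the Grassmann bundle, with tautological subbundle $\cV$.
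Its dimension is $g+2(w-2)=2z+N-3$. Let $U=H^0(\bP^1,\cO(1))$, and choose a
non-zero $u_h\in U$ vanishing at $q_h$. Define
\[
X=\bP(U^\vee\otimes\cV)\times_G
\underbrace{\bP(\cV)\times_G\cdots\times_G\bP(\cV)}_{k},
\]
a smooth projective variety of dimension $2z+N+k$. A point of $X$ consists of a
line bundle $L$, a two-dimensional subspace $V\subset H^0(C,L(Z))$, a non-zero
map $\phi:U\to V$ up to scaling, and lines $\Lambda_1,\ldots,\Lambda_k\subset V$.
We denote the corresponding tautological line bundles by
$\cO(-1)\subset U^\vee\otimes\cV$ and $\Lambda_h\subset\cV$.

Let $Y\subset X$ be the subscheme where:
\begin{enumerate}
\item $V$ vanishes on $Z$, that is, $V\subset H^0(C,L)$;
\item $\Lambda_h$ vanishes on $D_h$, for all $h$;
\item $\phi(u_h)\in\Lambda_h$, for all $h$.
\end{enumerate}
In other words, $Y$ is the zero scheme of the natural section of
\[
\cE=(\cV^\vee\otimes\cL_Z)\ \oplus\
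\bigoplus_{h=1}^k(\Lambda_h^\vee\otimes\cL_{D_h})\ \oplus\
\bigoplus_{h=1}^k\big(\cO(1)\otimes\cV/\Lambda_h\big).
\]
The rank of $\cE$ is $2z+N+k=\dim X$.

\subsection{Characterization of the zeros}

\begin{proposition}\label{prop:chern}
The scheme $Y$ is finite and reduced, and its points correspond bijectively to
the maps $f:C\to\bP^1$ of degree $d$ satisfying \textup{(H1)} and \textup{(H2)}.
Consequently,
\[
\Tev_{g,\ell,\mu_1,\ldots,\mu_k}=\int_Xc_{\mathrm{top}}(\cE).
\]
\end{proposition}

\begin{proof}
\underline{Step 1}. We identify the points of $Y$. Given such a point, let $B$ be
the base divisor of the pencil $V\subset H^0(C,L)$. Any isomorphism $\psi:U\to V$
defines a non-constant map $f:C\to\bP^1$ of degree $d-\deg B$, with
$\dv\psi(u)=f^*(\dv u)+B$ for all $u\neq0$. Let $a_h\in\bP^1$ be the point where
$\psi^{-1}(\Lambda_h)$ vanishes. Condition (2) says that $f^*a_h+B\ge D_h$. By
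Lemma \ref{lem:key}(a), at least three of the lines $\Lambda_h$ are distinct.

A map $\phi$ of rank one kills at most one of the pairwise independent vectors
$u_h$. By (3), its image would then equal $\Lambda_h$ for at least $k-1$ values
of $h$, a contradiction. Hence $\phi$ is an isomorphism, and we may take
$\psi=\phi$. Now (3) gives $a_h=q_h$, and Lemma \ref{lem:key}(b) shows that $B=0$
and that $f$ satisfies (H1) and (H2). The inverse construction sends such an $f$
to
\begin{equation}\label{eq:inverse}
L=f^*\cO_{\bP^1}(1),\qquad\phi=f^*,\qquad V=\phi(U),\qquad
\Lambda_h=\langle\phi(u_h)\rangle .
\end{equation}

\underline{Step 2}. We show that $Y$ has no non-zero tangent vector. At a
$\bC[\epsilon]/(\epsilon^2)$-point of $Y$, the map $\phi$ is still invertible and
$V$ still generates $L$. Such a point therefore comes, by \eqref{eq:inverse},
from a first-order deformation $f_\epsilon$ of $f$ with fixed pointed source and
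target, such that $f_\epsilon^*u_h$ vanishes on $D_h$.

This deformation preserves the ramification type. Indeed, in a local coordinate
$v$ at $p_{h,j}$, it is $v^{e_{h,j}}$ times a unit. At a simple ramification
point, it has the form
\[
v^2+\epsilon\big(\alpha+v\beta(v)\big)
=\epsilon\alpha+\big(v+\epsilon\beta(v)/2\big)^2,\qquad\alpha\in\bC.
\]
After labeling the branch points, $f_\epsilon$ is thus a tangent vector to a
general fiber of $\tau$. That fiber is finite and reduced, so $f_\epsilon$ is the
trivial deformation.

Finally, a section of $\cE$ with finitely many zeros, all reduced, has
$\int_Xc_{\mathrm{top}}(\cE)$ of them \cite[Proposition 14.1]{Ful}.
\end{proof}

\section{Explicit formulas}\label{sec:formulas}

Let $x,y$ be the Chern roots of $\cV^\vee$, and put $H=c_1(\cO(1))$ and
$\xi_h=c_1(\Lambda_h^\vee)$. Since $c(\cL_D)=1$, we have
\begin{equation}\label{eq:ctop}
c_{\mathrm{top}}(\cE)=(xy)^z\prod_{h=1}^k\xi_h^{m_h}(H+\xi_h-x-y).
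\end{equation}
We integrate using one rule \cite[\S3.1]{Ful}: if $\cF$ has rank $r$ and $\zeta$
is the hyperplane class on $\bP(\cF)$, then $\zeta^i$ pushes forward to
$s_{i-r+1}(\cF)$. Equivalently, a polynomial $F(\zeta)$ pushes forward to the sum
of the residues of $F(\zeta)/\prod_i(\zeta-x_i)$ at its finite poles, where the
$x_i$ are the Chern roots of $\cF^\vee$. This sum is a polynomial in the roots,
which may be treated as indeterminates while computing it.

\subsection{Integration along the fibers of $X\to G$}
Put $\sigma_i=s_i(\cV)$, so that $\sigma_i=x^i+x^{i-1}y+\cdots+y^i$ for $i\ge0$
and $\sigma_i=0$ for $i<0$. Along $\bP(\cV)$, the class $\xi^m(H+\xi-x-y)$ pushes
forward to
\begin{equation}\label{eq:rho}
\rho_m(H)=\frac{x^m(H-y)-y^m(H-x)}{x-y}=\sigma_{m-1}H-xy\,\sigma_{m-2}.
\end{equation}
Hence \eqref{eq:ctop} pushes forward to $(xy)^zP(x,y)$ on $G$, where $P$ is the
sum of the residues of
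\[
\frac{\rho_{m_1}(H)\cdots\rho_{m_k}(H)}{(H-x)^2(H-y)^2}
\]
at $H=x$ and $H=y$. The polynomial $P$ is symmetric and homogeneous of degree
$N-3$. As $\rho_m(x)=x^m$ and $\rho_m'=(x^m-y^m)/(x-y)$, the residue at $H=x$ is
\[
\frac{\sum_hx^{N-m_h}(x^{m_h}-y^{m_h})-2x^N}{(x-y)^3}.
\]
The other residue is obtained by exchanging $x$ and $y$. Therefore
\begin{equation}\label{eq:P}
(x-y)^3P=(k-2)(x^N-y^N)-\sum_{h=1}^k\big(x^{N-m_h}y^{m_h}-x^{m_h}y^{N-m_h}\big).
\end{equation}

\subsection{Integration over $G$}
The next lemma is the rank two case of a standard Gysin formula. It holds for any
vector bundle $\cW$ of rank $w\ge2$ on a smooth projective variety $T$.

\begin{lemma}\label{lem:gysin}
Define a linear functional $\lambda$ on polynomials in $x,y$ by
\[
\lambda(x^iy^j)=\int_Ts_{i-w+1}(\cW)\,s_{j-w+1}(\cW).
\]
Then $\int_{\Gr(2,\cW)}F=-\frac12\lambda\big((x-y)^2F\big)$ for every symmetric
polynomial $F(x,y)$.
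\end{lemma}

\begin{proof}
Let $\Fl$ be the bundle of flags $\Lambda\subset\cV\subset\cW$, on which we may
take $x=c_1(\Lambda^\vee)$ and $y=c_1((\cV/\Lambda)^\vee)$. It is the projective
bundle $\bP(\cW/\Lambda)$ over $\bP(\cW)$, and $s(\cW/\Lambda)=(1-x)s(\cW)$.
Pushing forward twice gives
\[
\int_{\Fl}x^iy^j
=\int_{\bP(\cW)}x^i\big(s_{j-w+2}(\cW)-x\,s_{j-w+1}(\cW)\big)
=\lambda\big((y-x)x^iy^j\big).
\]
Since $\Fl$ is also $\bP(\cV)$ over $\Gr(2,\cW)$, we get
$\int_{\Gr(2,\cW)}F=\int_{\Fl}xF=\lambda\big(x(y-x)F\big)$. Both $\lambda$ and
$F$ are symmetric, so we may replace $x(y-x)$ by its symmetrization
$-\frac12(x-y)^2$.
\end{proof}

We use square brackets for extraction of coefficients.

\begin{proposition}\label{prop:coeff}
We have
\[
\Tev_{g,\ell,\mu_1,\ldots,\mu_k}=-\tfrac12\,[x^dy^d]\ (x+y)^g(x-y)^2P(x,y).
\]
\end{proposition}

\begin{proof}
By Proposition \ref{prop:chern} and Lemma \ref{lem:gysin}, the left side is
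$-\frac12\lambda\big((xy)^z(x-y)^2P\big)$. Each monomial $x^iy^j$ of $(x-y)^2P$
has $i+j=N-1=2d-g$, so that $i+z-w+1=d-j$ and $j+z-w+1=d-i$. By \eqref{eq:theta},
\[
\lambda\big((xy)^zx^iy^j\big)=\int_{\Pic^d(C)}s_{d-j}(\cW)\,s_{d-i}(\cW)
=\binom g{d-i}=[x^dy^d]\,(x+y)^gx^iy^j.\qedhere
\]
\end{proof}

\subsection{The two formulas}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
The polynomial in Proposition \ref{prop:coeff} is homogeneous of degree $2d$, so
we may set $x=1$ and $y=t$. By \eqref{eq:P},
\[
\Tev_{g,\ell,\mu_1,\ldots,\mu_k}=\frac12\,[t^d]\ \frac{(1+t)^g}{1-t}
\left(\sum_{h=1}^k\big(t^{m_h}-t^{N-m_h}\big)-(k-2)\big(1-t^N\big)\right).
\]
We have $(1+t)^g/(1-t)=\sum_aS(a)t^a$, and $S(a)+S(g-1-a)=2^g$ for all $a\in\bZ$.
By \eqref{eq:N}, it follows that
\[
[t^d]\ \frac{(1+t)^g}{1-t}\big(t^m-t^{N-m}\big)=S(d-m)-S(m-\ell-2)
=2^g-2S(m-\ell-2).
\]
Taking $m=m_1,\ldots,m_k$ and $m=0$ gives \eqref{eq:short}.

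To pass to \eqref{eq:long}, substitute
\[
S(m_h-\ell-2)=S(-\ell-2)+\binom g{-\ell-1}+(1-\delta_{m_h,1})\binom g{-\ell}
+\sum_{i=-\ell+1}^{m_h-\ell-2}\binom gi
\]
into \eqref{eq:short}. The result differs from \eqref{eq:long} by
$(g+1+\ell)\binom g{-\ell-1}+\ell\binom g{-\ell}$. This vanishes, by the identity
$(g+1-i)\binom g{i-1}=i\binom gi$ with $i=-\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:schubert}]
Expand $\prod_h\rho_{m_h}(H)$ using the second expression in \eqref{eq:rho}. As
$H^a$ pushes forward to $s_{a-3}(\cV\oplus\cV)=\sum_{i+j=a-3}\sigma_i\sigma_j$,
we obtain
\[
P=\sum_{I\sqcup J=\{1,\ldots,k\}}(-xy)^{\#J}\prod_{h\in I}\sigma_{m_h-1}
\prod_{h\in J}\sigma_{m_h-2}\sum_{i+j=k-3-\#J}\sigma_i\sigma_j .
\]
Substitute this into Proposition \ref{prop:coeff}, noting that $x+y=\sigma_1$. It
remains to observe that, for symmetric $F$,
\[
-\tfrac12\,[x^dy^d]\ (xy)^{\#J}(x-y)^2F=\int_{\Gr(2,d+1-\#J)}F .
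\]
If $\#J<d$, this is Lemma \ref{lem:gysin} with $T$ a point. Otherwise, both sides
are zero.
\end{proof}

\subsection{Comparison with the genus recursion}
The three intermediate results \cite[Propositions 6--8]{CL} can now be read off
from \eqref{eq:short}. First, the Tevelev degree depends on $\mu_h$ only through
$m_h$. Second, it equals $1$ when $g=0$, since every argument of $S$ is then
negative. Third, Pascal's rule gives, for $g\ge1$,
\[
\Tev_{g,\ell,m_1,\ldots,m_k}=\Tev_{g-1,\ell,m_1,\ldots,m_{k-1},m_k-1}
+\Tev_{g-1,\ell+1,m_1,\ldots,m_{k-1},m_k+1}.
\]
The boundary conventions of \cite{CL} are respected: subject to \eqref{eq:N}, the
right side of \eqref{eq:short} is unchanged by deleting an entry $m_h=0$, and it
vanishes if $k=2$ or if some $m_h>d$.

\end{document}
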